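\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Diffusion process in a flow with arbitrary attractive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a gradient flow driven by a force $-\nabla V$ is the forward drift of a Markovian diffusion process, with no compensating pressure and no upper bound on $V$. For $V$ bounded from below, every such flow yields a non-exploding process in dimensions $d\le4$, and this fails in every dimension $d\ge5$. Thus Widder's uniqueness theorem for $\partial_\tau u=\Delta u+Uu$ holds for all smooth $U\ge0$ exactly when $d\le4$. For $d\le3$ we also bound the maximal duration of a flow from both sides, with sharp constants, and characterize the attractive forces that sustain a diffusion forever. This decides when a pressure term is needed.
\end{abstract}

A tracer that is carried by a flow in $\mathbb R^d$ and agitated by the medium is commonly modelled by the It\^o equation
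\[ dX(t)=b(X(t),t)\,dt+\sqrt{2D}\,dW(t), \tag{1} \]
with $W$ a Wiener process and $D>0$. When the flow is stirred by a force $-\nabla V$, the forward drift is subject to the law
\[ \partial_t b+(b\cdot\nabla)b=-D\Delta b-\nabla V . \tag{2} \]
Garbaczewski \cite{G} asked how arbitrary this force may be. He takes a lower bound on $\Omega=-V$ as the minimal requirement for a diffusion to exist. He concludes that attractive forces, for which $V$ is bounded from below and grows at infinity, can be accommodated only through a pressure term. His main finding is that the pressure built into Nelson's diffusions \cite{N,C} does this, the drift then obeying an Euler equation when $\Delta b=0$. We shall replace the requirement on $\Omega$ by necessary and sufficient conditions.

Throughout, $V=V(x)$ is smooth. A \emph{flow} on $(0,T)$ is a smooth solution $b=\nabla\Phi$ of (2) on $\mathbb R^d\times(0,T)$, with no growth restriction. Equation (1) then has a unique solution up to an explosion time. The flow is \emph{conservative} if, from every starting place and time, there is almost surely no explosion before $T$. In that case (1) defines a Markovian diffusion whose law solves the Fokker--Planck equation and keeps mass one.

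After adding a function of $t$ to $\Phi$, equation (2) becomes
\[ \partial_t\Phi+\tfrac12|\nabla\Phi|^2+D\Delta\Phi+V=0 . \tag{3} \]
Put $u=e^{\Phi/2D}$, $U=V/2D^2$, $\tau=D(T-t)$ and $S=DT$. Flows correspond to positive solutions of
\[ \partial_\tau u=Hu,\qquad H=\Delta+U,\qquad 0<\tau<S . \tag{4} \]

Conservativeness amounts to uniqueness of non-negative solutions of (4) with given initial values. This was proved by Widder \cite{W} for $U=0$, and by Aronson and Besala \cite{AB} for $|U|\le C(1+|x|^2)$. Murata \cite{M} and Ishige and Murata \cite{IM} obtained sharp integral conditions on the growth. These results control $U$ from both sides, and we know of none that covers all $U\ge0$. Existence is known for all bounded time intervals if $U\le o(|x|^2)$, and for short ones if $U\le C(1+|x|^2)$, by Simon's unbounded Feynman--Kac semigroups \cite{S,BLM}. Criteria for singular potentials in bounded regions appear in \cite{CM,Z}.

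Our principal result, Theorem 1, removes the upper bound on the potential from the uniqueness theorem, and shows that this can be done precisely in dimensions $d\le4$. Theorems 2 and 3 then describe, for $d\le3$, which attractive forces admit a flow and for how long.

Let us fix the tools. We write $B_R$ for the ball of radius $R$ about $0$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. Let $\xi_s$ be Brownian motion with generator $\Delta$ and density $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. The Feynman--Kac kernel is
\[ k_\sigma(x,y)=p_\sigma(x-y)\,E\Big[\exp\int_0^\sigma U(\xi_s)\,ds\ \Big|\ \xi_0=x,\ \xi_\sigma=y\Big]\in(0,\infty]. \tag{5} \]
It is symmetric and obeys the Chapman--Kolmogorov equation. It is the increasing limit of the kernels of $e^{\sigma H_n}$, where $H_n$ is the Dirichlet realization of $H$ in $B_n$. We write $k_\sigma f$ for its action on a function, and $k^{\mathcal U}$ for the kernel of another potential $\mathcal U$.

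Start (1) from $x$ at the instant corresponding to $\tau$. Measure the elapsed time in units of $1/D$, and let $\zeta$ be the explosion time. Girsanov's theorem, applied up to the exit times from balls, gives
\[ P(A,\ \zeta>\sigma)=\frac1{u(\tau,x)}\,E_x\Big[1_A\,e^{\int_0^\sigma U(\xi_s)ds}\,u(\tau-\sigma,\xi_\sigma)\Big] \tag{6} \]
for $\sigma<\tau$ and any event $A$ determined by the path up to time $\sigma$. In particular
\[ k_\sigma u(\tau-\sigma)\le u(\tau), \tag{7} \]
and the flow is conservative exactly when (7) is always an equality.

Apply the parabolic Harnack inequality to the Dirichlet kernels, in each variable. It shows that if $k_\sigma$ is finite at one pair of points, then at all earlier times the kernel is finite everywhere and solves (4). Let $S_*\in[0,\infty]$ be the supremum of such $\sigma$. The function $k_\tau(x,0)$ is a positive solution on $(0,S_*)$, and (7) excludes solutions on longer intervals. So the maximal duration of a flow is $T_*=S_*/D$.

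We begin with a property of dimensions $d\le3$. Let $\mathcal U\ge0$ be bounded and measurable, and expand the exponential in (5). The term of order $n$ in $k^{\mathcal U}_\sigma(x,y)$ is an integral over polygons $x,z_1,\dots,z_n,y$. Its integrand is $\prod\mathcal U(z_i)$ times the time convolution of the functions $s\mapsto p_s(r_i)$, where $r_0,\dots,r_n$ are the side lengths.

For $d=3$ the Laplace transform of $s\mapsto p_s(r)$ is $e^{-r\sqrt\lambda}/4\pi r$. The convolution therefore equals
\[ \frac{4\pi L}{\prod_i4\pi r_i}\,p_\sigma(L),\qquad L=\sum_i r_i\ge|x-y| . \]
This dependence on the total length is familiar from the three-dimensional Born series, cf.\ \cite{RS}. Summing over $n$, we get a positive measure $\nu_{xy}$, independent of $\sigma$, such that
\[ \frac{k^{\mathcal U}_\sigma(x,y)}{p_\sigma(x-y)}=\int_{L\ge|x-y|}e^{-(L^2-|x-y|^2)/4\sigma}\,\nu_{xy}(dL). \]
Consequently
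\[ \sigma\mapsto k^{\mathcal U}_\sigma(x,y)/p_\sigma(x-y)\quad\mbox{is non-decreasing.} \tag{8} \]
This ratio is the bridge expectation in (5), which is unchanged if we add coordinates on which $\mathcal U$ does not depend. So (8) holds for $d=1,2$ as well. By monotone convergence it extends to unbounded $\mathcal U\ge0$.

Now let $d\le3$, and assume only that
\[ U(x)\ge-q(|x|),\qquad q\ge1\mbox{ non-decreasing},\qquad\int^\infty\frac{dr}{\sqrt{q(r)}}=\infty . \tag{9} \]
We show that every flow is conservative. As in the usual completeness tests \cite{Gr}, we bound from below the times needed to cross successive shells. The bound comes from (8), which lets us compare a fast piece of path with a slower one.

Put $\mathcal U=\max(U,0)1_{B_R}$. For $R$ large, $a\le1$, and $z,z'\in\overline{B}_R$ with $|z-z'|\ge r$, we claim
\[ k^{\mathcal U}_a(z,z')\le2^{d/2}e^{-r^2/8a}\,k^{\mathcal U}_{2a}(z,z')\le2^{1+d/2}e^{2aq(2R)-r^2/8a}\,k_{2a}(z,z'). \tag{10} \]
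The first inequality is (8). For the second, note that every polygon contributing to $k^{\mathcal U}_{2a}(z,z')$ has its vertices in $\overline B_R$. By Doob's inequality, a bridge of duration $s_i$ between two such points leaves $B_{2R}$ with probability at most $cs_i/R^2$. The durations add up to $2a$. So Dirichlet conditions on $\partial B_{2R}$ retain at least the fraction $1-2ca/R^2\ge\frac12$ of each term. Finally, $U\ge\mathcal U-q(2R)$ in $B_{2R}$.

Fix the starting point $(\tau,x)$, and let $a\le a_0=\min\{1,(S-\tau)/2\}$. For $s+a<\tau$, let $A$ be the event that $\zeta>s+a$, that the path stays in $\overline B_R$ during $[s,s+a]$, and that $|X_{s+a}-X_s|\ge r$. Using (6), (10) and (7) in turn,
\begin{align*}
P(A)&\le Ce^{2aq(2R)-r^2/8a}\,\frac{[k_{s+2a}u(\tau-s-a)](x)}{u(\tau,x)}\\
&\le Ce^{2aq(2R)-r^2/8a}\,\frac{u(\tau+a,x)}{u(\tau,x)} . \tag{11}
\end{align*}
The last ratio is bounded for $a\le a_0$. Set
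\[ R_n=2^n,\qquad r_n=R_n/26,\qquad \varepsilon_n=\min\big\{a_0,\ r_n/\sqrt{32\,q(2R_n)}\big\}. \]
By (9), $\sum\varepsilon_n=\infty$. Apply (11) with $R=R_n$, $a=2^{-m}\varepsilon_n$, $r=2^{-m/4}r_n$ and $s=ja$, for integers $m,j\ge0$. Each probability is at most
\[ C\exp(-2^{m/2}r_n^2/16\varepsilon_n)\le C'\,2^{-3m/2}\varepsilon_n^3r_n^{-6}. \]
There are at most $2^m\tau/\varepsilon_n$ values of $j$, so the sum over $j$ and $m$ is $O(r_n^{-6})$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $n$.

Suppose that $\zeta<\tau$, and let $\zeta_n$ be the first time at which $|X|=R_n$. If $\zeta_n-\zeta_{n-1}\le\varepsilon_n$, decompose $(\zeta_{n-1},\zeta_n)$ into maximal intervals of the dyadic family just used. At most two belong to each generation $m$. For large $n$, continuity of the path then gives
\[ |X_{\zeta_n}-X_{\zeta_{n-1}}|\le2r_n\sum_{m\ge0}2^{-m/4}<13r_n=R_n-R_{n-1}, \]
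which is impossible. Hence $\zeta_n-\zeta_{n-1}>\varepsilon_n$ for all large $n$, contradicting $\zeta<\tau$. The flow is conservative.

In four dimensions we do not have (8), and a different argument is needed. Let $d=4$ and $U\ge-C(1+|x|^2)$. Take a non-zero $f\ge0$ in $C_c^\infty(B_{r_0})$, and put
\[ v_\sigma=k_\sigma f,\qquad N(\sigma,\sigma')=\langle v_\sigma,u(\sigma')\rangle\le\langle f,u(\sigma+\sigma')\rangle . \]
We shall prove that $N$ depends only on $\sigma+\sigma'$ for small $\sigma$. This requires Green's formula with no flux at infinity, although neither $U$ nor any gradient is under control.

The decay of $v_\sigma$ comes from finite propagation speed, in the manner of \cite{CGT}. We have
\[ e^{\sigma H_n}f=(4\pi\sigma)^{-1/2}\int_{\mathbb R}e^{-r^2/4\sigma}\cos(r\sqrt{-H_n})f\,dr , \]
and $\cos(r\sqrt{-H_n})f$ vanishes outside $B_{r_0+|r|}$. Put $\sigma_1=S/3$. For real $\lambda$,
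\[ |\cos(r\sqrt{-\lambda})|\le e^{r^2/4\sigma_1}(1+e^{\sigma_1\lambda}). \]
Moreover $\|e^{\sigma_1H_n}f\|^2\le\langle f,k_{2\sigma_1}f\rangle<\infty$, since $2\sigma_1<S\le S_*$. Letting $n\to\infty$, we obtain
\[ \|v_\sigma\|_{L^2(|x|>R)}\le Ce^{-(R-r_0)^2/16\sigma},\qquad \sigma\le S/6,\quad R>r_0 . \tag{12} \]

Fix $S'<S$. Jensen's inequality in (5) gives $k_s(0,y)\ge ce^{-\gamma|y|^2}$ for $(S-S')/2\le s\le S$, with some $\gamma>0$. Then (7), at $\tau=(S+S')/2$ and $x=0$, yields
\[ \int_{B_R}u(\sigma',y)\,dy\le Ce^{\gamma R^2},\qquad0<\sigma'<S'. \tag{13} \]
Choose a positive $\sigma_0<\min\{S/6,\,(S-S')/2,\,1/(32\gamma)\}$. It does not depend on $f$. For non-zero, non-negative $\psi_1\in C_c^\infty(0,\sigma_0)$ and $\psi_2\in C_c^\infty(0,S')$, define the smooth positive functions
\[ v=\int\psi_1(\sigma)v_\sigma\,d\sigma,\qquad w=\int\psi_2(\sigma')u(\sigma')\,d\sigma' . \]
Applying $H$ to them replaces $\psi_i$ by $-\psi_i'$. Put
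\[ J=w\nabla v-v\nabla w,\qquad g=\nabla\cdot J=wHv-vHw . \]
Since $N$ is bounded on the supports of the $\psi_i$, the function $g$ is integrable, and
\[ \int g\,dx=\iint\big[\psi_1(\sigma)\psi_2'(\sigma')-\psi_1'(\sigma)\psi_2(\sigma')\big]N(\sigma,\sigma')\,d\sigma\,d\sigma' . \tag{14} \]

Next we find many spheres on which the $L^2$ norm of $w$ is controlled. We have $\Delta w\le G$, where $G=|Hw|+C(1+|x|^2)w$. By (13), for large $R$,
\[ M:=\int_{B_{R+3}}(w+G)\le Ce^{2\gamma R^2}. \]
Integrating $|\Delta w|\le2G-\Delta w$ against a smooth cutoff gives $\int_{B_{R+2}}|\Delta w|\le CM$. The mean value formula gives, for $|x|<R+1$,
\[ w(x)\le CM+C\int_{|y-x|<1}\frac{|\Delta w(y)|}{|x-y|^2}\,dy . \]
On the three-dimensional sphere $\Sigma_r=\{|x|=r\}$, the function $|x-y|^{-2}1_{|x-y|<1}$ has $L^2$ norm at most $C\delta^{-1/2}$, where $\delta=|r-|y||$. This follows from $\int_0^\infty(\delta^2+\varrho^2)^{-2}\varrho^2d\varrho=c/\delta$. The singularity $\delta^{-1/2}$ is integrable in $r$, and this is where $d=4$ is used. Minkowski's inequality now gives
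\[ \int_R^{R+1}\|w\|_{L^2(\Sigma_r)}\,dr\le CR^{3/2}M . \tag{15} \]
So $\|w\|_{L^2(\Sigma_r)}\le2CR^{3/2}M$ for $r$ in a set $I\subset(R,R+1)$ of measure at least $\frac12$.

Let $\chi(x)=|I\cap(|x|,\infty)|/|I|$. This Lipschitz function equals $1$ on $B_R$, vanishes outside $B_{R+1}$, and satisfies $|\nabla\chi|\le2\cdot1_I(|x|)$. By (12) and the choice of $\sigma_0$,
\[ \|v\nabla\chi\|\,\|w\nabla\chi\|\le CR^{3/2}e^{2\gamma R^2-(R-r_0)^2/16\sigma_0}\longrightarrow0\qquad(R\to\infty). \tag{16} \]

For $K>0$ put $Z=Kv+w/K$ and $\theta=Kv/Z$. Then $0<\theta<1$ and $\nabla\theta=J/Z^2$. Write $\eta=\|Z\nabla\chi\|$. Testing $\nabla\cdot J=g$ against $\chi^2\theta$ gives
\[ \|\chi J/Z\|^2\le\|g\|_{L^1}+2\eta\,\|\chi J/Z\| . \]
Hence $\|\chi J/Z\|\le2\eta+\|g\|_{L^1}^{1/2}$, and
\[ \Big|\int\chi^2g\Big|=2\Big|\int\chi\nabla\chi\cdot J\Big|\le2\eta\big(2\eta+\|g\|_{L^1}^{1/2}\big). \]
A suitable $K$ makes $\eta^2\le4\|v\nabla\chi\|\,\|w\nabla\chi\|$, and $g$ does not depend on $K$. Thus (16) implies $\int g=0$.

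By (14), $(\partial_\sigma-\partial_{\sigma'})N=0$ in the sense of distributions on $(0,\sigma_0)\times(0,S')$. On the other hand, (6) gives
\[ \langle f,u(\tau)\rangle-N(\sigma,\tau-\sigma)=\int f(x)\,u(\tau,x)\,P_{\tau,x}(\zeta\le\sigma)\,dx . \]
The right-hand side is monotone in $\sigma$ and tends to zero with $\sigma$. For almost every $\tau<S'$ it therefore vanishes for all $\sigma<\min(\sigma_0,\tau)$. Using countably many $f$, we see that from almost every $(\tau,x)$ there is no explosion before time $\min(\sigma_0,\tau)$.

Now start from an arbitrary point with $\tau<S'$. By (6), the law of $X_s$ on $\{\zeta>s\}$ has a density. The Markov property gives
\[ P\big(s<\zeta<\min(s+\sigma_0,\tau)\big)=0 \]
for almost every $s\in(0,\tau)$. Countably many of these intervals cover $(0,\tau)$. Since $S'<S$ was arbitrary, the flow is conservative.

In five dimensions the singularity behind (15) becomes $\delta^{-1}$, and the conclusion itself is false. The tracer can escape along a rapidly narrowing tube. Write $x=(x_1,y)\in\mathbb R\times\mathbb R^4$ and $m(x_1)=\exp(x_1^3)$. Choose a smooth $\alpha(x_1)>0$ with
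\[ 0\le\alpha''\le2,\qquad\alpha=e^{-m}\ \mbox{ for large }x_1 . \]
To get it, cut off $(e^{-m})''$ smoothly to the left of a large value of $x_1$, and integrate twice from $+\infty$. Since $0<\alpha(x_1+t)\le\alpha+\alpha't+t^2$ for all real $t$, we have $\alpha'^2\le4\alpha$. Put
\[ z=\alpha(x_1)+|y|^2,\qquad u=1/z,\qquad\mathcal L=\Delta-2z^{-1}\nabla z\cdot\nabla . \]
Here $\mathcal L$ is the generator of the process associated with $u$. Direct differentiation gives
\[ \mathcal Lz=\alpha''+\frac{8\alpha-2\alpha'^2}{z}\ge0,\qquad\Delta u=-\frac{\mathcal Lz}{z^2}. \tag{17} \]
So $u$ is a time-independent solution of (4) for the smooth potential $U=z^{-1}\mathcal Lz\ge0$.

To prove explosion we violate the weak maximum principle at infinity, cf.\ \cite{PRS}. Consider the region $\mathcal G=\{z<1/e,\ x_1>\ell\}$, with $\ell$ large. There $-m\le1+\log z<0$ and $|\nabla z|^2/z\ge4-4\alpha/z$. Together with (17), this gives
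\[ \mathcal L(z\log z)=(1+\log z)\mathcal Lz+\frac{|\nabla z|^2}{z}\ge4-m\alpha''-(8m+4)\frac\alpha z . \]
Since $\alpha'=-3x_1^2m\alpha$, we also have
\[ \mathcal L(-2/x_1)=12m\,\frac\alpha z-\frac4{x_1^3}. \]
As $m\alpha''\to0$ at $+\infty$, for large $\ell$ the bounded function $F=z\log z-2/x_1$ satisfies
\[ \mathcal LF\ge3\quad\mbox{in }\mathcal G . \tag{18} \]
On $\partial\mathcal G$ we have $F\le-c$, where $c=\min(1/e,2/\ell)$, while $F(x_1,0)\to0$ as $x_1\to\infty$. Start the process at $x\in\mathcal G$ with $F(x)>-c$, and suppose it does not explode. By Dynkin's formula and (18), its exit time $\beta$ from $\mathcal G$ has finite mean, and
\[ -c\ge E\,F(X_\beta)\ge F(x)>-c . \]
This is a contradiction. By the Markov property, the flow is not conservative on any time interval. Adding free coordinates covers $d>5$. We have proved the following.

\medskip\noindent{\bf Theorem 1:} {\it Every flow is conservative in each of these cases:

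(i) $d\le3$ and $V\ge-q(|x|)$, with $q\ge1$ non-decreasing and $\int^\infty q^{-1/2}dr=\infty$;

(ii) $d=4$ and $V\ge-C(1+|x|^2)$.

\noindent For every $d\ge5$ there is a smooth $V\ge0$ with a time-independent flow that is not conservative. In particular, all flows are conservative for every $V$ bounded from below if and only if $d\le4$.}\medskip

{\bf Remark 1:} Some restriction on the repulsive part of the force is necessary. The drift with $\Phi=(1+|x|^2)^{1+\epsilon}$, $\epsilon>0$, points outward and grows superlinearly, so it explodes in every dimension. By (3) its potential behaves like $-c|x|^{2+4\epsilon}$, and $\Omega=-V$ is positive. A lower bound on $\Omega$ therefore does not make a flow conservative.\medskip

We turn to existence. From now on $d\le3$ and $V$ is bounded from below. Subtracting a constant, we take $\inf V=0$. The relevant size of $V$ is measured by ground state energies of balls:
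\[ \Lambda(R)=\sup_{\substack{\varphi\in C_c^\infty(B_R)\\ \|\varphi\|=1}}\int\big(V\varphi^2-2D^2|\nabla\varphi|^2\big),\qquad\omega^2=\limsup_{R\to\infty}\frac{2\Lambda(R)}{R^2}. \tag{19} \]
For a harmonic force, $\omega$ is the usual frequency. Put $\lambda(R)=\Lambda(R)/2D^2$ and $\kappa=\omega/2D$, so that $\kappa^2=\limsup\lambda(R)/R^2$. We shall show that
\[ \frac{\pi}{2\kappa}\le S_*\le\frac2\kappa . \tag{20} \]

For the first inequality let $\kappa'>\kappa$. Take radial functions $\chi_j$ supported in $j-1<|x|<j+1$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C$. The standard localization formula gives, for compactly supported $w\in H^1$,
\[ \int(Uw^2-|\nabla w|^2)\le\int\big(\lambda(|x|+2)+C\big)w^2\le\int(\kappa'^2|x|^2+C')w^2 . \]
Take a non-zero $f\ge0$ in $C_c^\infty$, and set
\[ w=e^{a(\tau)|x|^2}e^{\tau H_n}f,\qquad a(\tau)=\tfrac12\kappa'\cot\big(2\kappa'(\tau+\epsilon)\big). \]
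Since $a'+4a^2+\kappa'^2=0$,
\[ \frac12\frac{d}{d\tau}\|w\|^2=\int(Uw^2-|\nabla w|^2)+(a'+4a^2)\int|x|^2w^2\le C'\|w\|^2 . \]
The bound is uniform in $n$. So $k_\tau f$ is locally square integrable whenever $\tau+\epsilon<\pi/2\kappa'$. Letting $\epsilon\downarrow0$ and $\kappa'\downarrow\kappa$ gives the first inequality.

For the second let $0<\kappa'<\kappa$, and let $R\to\infty$ along a sequence with $\lambda(R)\ge\kappa'^2R^2\ge1$. Put $\mathcal U=U1_{B_R}$. The top of the spectrum of $\Delta+\mathcal U$ is an eigenvalue $\lambda\ge\lambda(R)$. Its positive normalized eigenfunction satisfies
\[ \varphi=G_\lambda*(\mathcal U\varphi),\qquad G_\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds . \]
Because $d\le3$, the function $G_1$ is square integrable. Thus $1=\|\varphi\|\le\|G_1\|\,\|\mathcal U\varphi\|_{L^1}$. Restricting the integral for $G_\lambda$ to $[s_0,s_0+1/\lambda]$, with $s_0=1/2\kappa'$, we get for $|y|\le R$
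\[ G_\lambda(y)\ge c\lambda^{-1}e^{-\lambda s_0-R^2/4s_0}\ge c\lambda^{-1}e^{-\lambda/\kappa'} . \]
The same lower bound follows for $\varphi(0)$, with another constant. By the Cauchy--Schwarz inequality,
\[ k_\sigma(0,0)\ge\|k^{\mathcal U}_{\sigma/2}(0,\cdot)\|^2\ge e^{\lambda\sigma}\varphi(0)^2\ge c\lambda^{-2}e^{\lambda(\sigma-2/\kappa')} . \]
This tends to infinity if $\sigma>2/\kappa'$, and (20) follows.

Both constants are attained. For $U=\kappa^2|x|^2$, Mehler's formula gives $k_\sigma(0,0)=[\kappa/(2\pi\sin2\kappa\sigma)]^{d/2}$, so $S_*=\pi/2\kappa$.

For the other extreme, take a smooth bump $0\le\phi\le1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let
\[ \mathcal U_R(x)=\lambda\,\phi\big(x-(R+1)e_1\big),\qquad\lambda=\kappa^2R^2 . \]
On its support $|x|\ge R$. For $R\ge1$ we have there, for all $s>0$,
\[ e^{-\lambda s}p_s(x)\le Ce^{-(R^2-1)(\kappa^2s+1/4s)}\le C'e^{-\kappa R^2}. \]
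Apply Duhamel's formula at both ends of the path, and use $\|e^{s(\Delta+\mathcal U_R)}\|\le e^{\lambda s}$ in between. This gives
\[ k^{\mathcal U_R}_\sigma(0,0)-p_\sigma(0)\le C(\lambda\sigma+\lambda^2\sigma^2)\,e^{\kappa R^2(\kappa\sigma-2)} . \tag{21} \]
By (5), adding $\mathcal U_R$ to a potential bounded by $M$ raises the kernel at $(0,0)$ by at most $e^{M\sigma}$ times (21). We can therefore choose $R_n>R_{n-1}+2$ inductively so that the $n$-th bump raises it by at most $2^{-n}$ for all $\sigma\le(1-1/n)\,2/\kappa$. The potential $U=\sum_n\mathcal U_{R_n}$ then has $S_*\ge2/\kappa$. Its growth constant is exactly $\kappa$, because $U\le\kappa^2|x|^2$ and $\lambda(R_n+2)\ge\kappa^2R_n^2-C$. In the original units we have obtained:

\medskip\noindent{\bf Theorem 2:} {\it Let $d\le3$ and let $V$ be bounded from below. The maximal duration of a flow, and hence of the diffusion it drives, satisfies
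\[ \frac\pi\omega\le T_*\le\frac4\omega . \tag{22} \]
For every $\omega\in(0,\infty)$ both bounds are attained. A diffusion exists on some time interval if and only if $\omega<\infty$, and on every bounded interval if and only if $\omega=0$.}\medskip

It remains to ask whether a single flow can last forever. By Theorem 1, $u(\tau)=k_{\tau-\sigma'}u(\sigma')$ for $0<\sigma'<\tau$. By (8), $(\tau-\sigma')^{d/2}u(\tau,x)$ is then non-decreasing in $\tau$. Letting $\sigma'\downarrow0$, we find
\[ \partial_\tau\log u\ge-\frac d{2\tau}. \tag{23} \]
This is an inequality of Li--Yau type \cite{LY}, but it needs no bound on $U$ from above or on its derivatives.

A flow on $(0,\infty)$ corresponds to a positive solution on $-\infty<\tau<0$. We follow the argument that Lin and Zhang \cite{LZ} gave for the heat equation; see also \cite{KT}. Moving the origin of time to $-\infty$ in (23) gives $\partial_\tau u\ge0$. Then $\partial_\tau u+\epsilon u$ is again a positive solution. Repeating the step and letting $\epsilon\downarrow0$, we see that all time derivatives of $u$ are non-negative. By Bernstein's theorem, $u(\tau,0)=\int_{[0,\infty)}e^{E\tau}\mu(dE)$ for a non-zero positive measure $\mu$. Hence $u(\tau,0)\ge ce^{E_0\tau}$ for all $\tau<0$, with some finite $E_0$.

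Let $\varphi_R>0$ be the Dirichlet ground state in $B_R$. For $\tau<-1$, the Harnack inequality and (7) give
\[ ce^{E_0(\tau-1)}\le u(\tau-1,0)\le C_R\langle\varphi_R,u(\tau)\rangle\le C_R\,e^{\lambda(R)(\tau+1)}\langle\varphi_R,u(-1)\rangle . \]
Letting $\tau\to-\infty$ shows that $\lambda(R)\le E_0$ for every $R$.

Conversely, if $\lambda(R)\le E$ for all $R$, then $H\varphi=E\varphi$ has a positive solution, by the Allegretto--Piepenbrink theorem \cite{S82}. The drift $2D\nabla\log\varphi$ is a time-independent flow, conservative by Theorem 1. Rewriting (23) by means of (3), we arrive at:

\medskip\noindent{\bf Theorem 3:} {\it Let $d\le3$ and let $V$ be bounded from below. Every flow on $(0,T)$ satisfies
\[ \tfrac12|b|^2+D\,\nabla\cdot b+V-\inf V\ge-\frac{dD}{T-t}. \tag{24} \]
A flow on $(0,\infty)$ exists if and only if $\sup_R\Lambda(R)<\infty$, that is, if and only if $-2D^2\Delta-V$ is bounded from below. In that case a time-independent flow exists.}\medskip

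In summary, in physical dimensions an attractive force never makes the tracer explode. It can only limit the duration of the flow. If $V\to\infty$ at infinity, then $\Lambda$ is unbounded, so the exclusion of attractive forces in \cite{G} is correct on an infinite time interval. On bounded intervals it must be replaced by (22). For example, $V=(1+|x|^2)^{\varrho/2}$ admits diffusions of any finite duration if $0<\varrho<2$, and none at all if $\varrho>2$. For $V=\frac12\omega^2|x|^2$ the drift
\[ b=\omega\cot(\omega t)\,x,\qquad0<t<\pi/\omega, \]
has the maximal duration. Since $\Delta b=0$, it also solves the Euler equation with an attractive force and zero pressure.

\medskip{\bf Remark 2:} Theorem 2 also restricts the pressures that can prolong a flow. Suppose a term $-\nabla h(x,t)$ is added to the right-hand side of (2), with $h$ smooth and bounded from below. Then (6) holds with $U+h/2D^2$ in place of $U$, so (7) persists up to a factor $e^{C\sigma}$. Hence $T\le T_*\le4/\omega$ still. This covers every polytropic law $P\propto\rho^n$ with $n>1$, whose enthalpy $h$ is non-negative, whether or not $\Delta b=0$. Any gradient flow that outlasts $T_*$, including the Nelson drifts of \cite{G}, must have a compensating term $h$ that is unbounded from below.

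\medskip{\bf Remark 3:} The hypotheses of Theorem 3 cannot simply be dropped. For $V=x_1$, which is not bounded from below, $b=-te_1$ is a flow for all times although $\Lambda$ is unbounded. In the plane, the non-gradient field $b=\omega(-x_2,x_1)$ solves (2) for all times with $V=\frac12\omega^2|x|^2$. We have not treated time-dependent potentials, nor decided whether condition (9) suffices for $d=4$.

\end{document}
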